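\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate,framed,xspace}
\usepackage[colorlinks,citecolor=green!50!black,linkcolor=red!60!black]{hyperref}
\usepackage{xcolor}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{hypothesis}{Gap-ETH}

\newcommand{\kmed}{\textsc{$k$-median}\xspace}
\newcommand{\owa}{\textsc{OWA $k$-median}\xspace}
\newcommand{\mowa}{\textsc{Metric OWA $k$-median}\xspace}
\newcommand{\ft}{\textsc{Fault Tolerant $k$-median}\xspace}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\df}{\mathrm{def}}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\eps}{\varepsilon}
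\allowdisplaybreaks

\title{Fault Tolerance Makes $k$-median Harder:\\ OWA $k$-median, Nested Stars, and Linear Hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In \owa a client pays a weighted sum of its sorted distances to the $k$ open facilities. The problem models facilities that may fail, as well as a large class of multiwinner election rules. Its simplest case, metric \kmed, has recently been shown to have approximation threshold $1+2/e\approx1.736$. No stronger lower bound was known for general weights, or for the closely related \ft problem.

Our main result is that, assuming Gap-ETH, neither \mowa nor metric \ft has a polynomial-time $(2-\eps)$-approximation algorithm, even if $k^{o(1)}$ additional facilities may be opened. Thus fault tolerance makes \kmed strictly harder to approximate. The difference is specific to polynomial time: we give a $(1+2/e+\eps)$-approximation for both problems in time $(k/\eps)^{O(k)}$ times a polynomial, and this ratio is optimal for fixed-parameter algorithms. The lower bound nests the classical star-shaped integrality gap instance at many distance scales. It rests on a new hardness result for finding dense parts of linear hypergraphs. We also answer a question of Byrka, Skowron and Sornat: without the triangle inequality, $p$-geometric weights admit no constant-factor approximation for any $p\in(0,1)$, unless $\mathsf{P}=\mathsf{NP}$.
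\end{abstract}

\section{Introduction}

This paper asks whether \kmed becomes harder to approximate when each client uses several facilities rather than one. We start with the model, which is due to Byrka, Skowron and Sornat~\cite{BSS}, and then discuss its background.

We write $[t]=\{1,\dots,t\}$. There is a set $\mathcal D$ of $n$ clients, a set $\mathcal F$ of $m$ facilities, and a cost $d(j,i)\ge0$ for every client $j$ and facility $i$. For $S\subseteq\mathcal F$, let $d^{\to}_s(j,S)$ be the $s$-th smallest of the costs of $j$ for the members of $S$, and let $\cost_r(j,S)=\sum_{s\le r}d^{\to}_s(j,S)$.

\begin{definition}[\owa]
Given $\mathcal D$, $\mathcal F$, $d$, an integer $k\le m$, and weights $w_1\ge\dots\ge w_k\ge0$, find a set $S$ of $k$ facilities that minimizes
\[
 w(S)=\sum_{j\in\mathcal D}\sum_{s=1}^k w_s\,d^{\to}_s(j,S)
     =\sum_{r=1}^k(w_r-w_{r+1})\sum_{j\in\mathcal D}\cost_r(j,S),\qquad\text{where } w_{k+1}=0 .
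\]
\end{definition}

The weights $(1,0,\dots,0)$ give \kmed, and the weights $(1,p,\dots,p^{k-1})$ are called \emph{$p$-geometric}. An instance is \emph{metric} if the clients and facilities are placed at points of a metric space, possibly several at one point, and $d$ is the distance.

\subsection{Motivation}

The question arises in two areas.

\subsubsection*{Multiwinner Elections}

If clients are voters and facilities are candidates, then \owa is the minimization form of winner determination under OWA-based rules~\cite{SFL}. The first weight alone gives the Chamberlin--Courant rule. Harmonic weights with $0/1$ costs give Proportional Approval Voting (PAV).

In the maximization form, Chamberlin--Courant is the hardest rule of the family. Every non-increasing weight vector admits the ratio $1-1/e$~\cite{SFL}, which is optimal for Chamberlin--Courant~\cite{Feige}, while PAV admits a better one~\cite{DMMS}. Minimization with arbitrary costs looks similar: Chamberlin--Courant cannot be approximated at all, and harmonic weights admit the ratio $2.3589$~\cite{BSS}. One might therefore expect that spreading the weight over more committee members never makes the problem harder. We show that this fails when voters and candidates lie in a metric space.

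\subsubsection*{Fault Tolerance as an Extension of \kmed}

\begin{definition}[\ft]
Given a metric instance of \kmed and a requirement $r_j\in[k]$ for each client $j$, find a set $S$ of $k$ facilities that minimizes $\sum_j\cost_{r_j}(j,S)$.
\end{definition}

Swamy and Shmoys~\cite{SS} gave a $4$-approximation for equal requirements, and Hajiaghayi et al.~\cite{HHLLS} gave a $93$-approximation for arbitrary ones. The latter extends to clients with multiplicities, and hence to \mowa~\cite{BSS}. Deng~\cite{Deng} studied equal requirements under matroid and knapsack constraints.

For metric \kmed the ratio $2+\eps$ was reached by Cohen-Addad et al.~\cite{CGLSS}, and later through LP rounding by Byrka et al.~\cite{BGHL}. Recent preprints go below $2$~\cite{Buhai,BGHS}, and one of them~\cite{OAI} achieves $1+2/e+\eps$. This matches the lower bound obtained from maximum coverage~\cite{JMS,Feige}. To our knowledge, the same bound $1+2/e$ has also been the best one known for \ft and \mowa, which left open that all three problems have the same threshold.

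The following examples show where a difference could come from. The first is the standard integrality gap instance for \kmed (see, e.g.,~\cite{LS}).

\begin{example}[A star]\label{ex:star}
A star has $N$ unit edges. Each leaf holds a client and a facility, and the center holds one more facility, the \emph{hub}. Let $k=N-x$, so that we are $x$ facilities short. Closing $x$ leaves costs $2x$. Opening the hub and closing $x+1$ leaves costs $x+1$. So a large deficit costs about $1$ per unit, while a deficit of one costs $2$. The natural LP pays about $1$ per unit in both cases.
\end{example}

For \kmed this gap causes no hardness. It disappears with one additional facility, and Li and Svensson~\cite{LS} showed that a constant number of additional facilities can be removed at an arbitrarily small loss.

\begin{example}[A star of clusters]\label{ex:nested}
Replace each leaf by a very tight cluster in which $r$ facilities are normally open, and put there a client with requirement $r$. A facility missing from a cluster is now paid for twice. The clients working at the scale of the cluster pay for it, and so does the new client, which has to find a replacement outside. If the cluster is itself a star, then its deficit is cheap only when it is large. But a hub replaces only one facility for each cluster, so a large deficit needs many nearby hubs. In turn, a hub is worth opening only when it serves many clusters. A cheap solution must therefore find a dense part of the incidence structure between clusters and hubs.
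\end{example}

\subsection{Our Results and Techniques}

Our main result (Theorem~\ref{thm:main}) is that, under Gap-ETH, \mowa and \ft cannot be approximated within $2-\eps$ in polynomial time. In Section~\ref{sec:fpt} we show that both problems have a $(1+2/e+\eps)$-approximation in fixed-parameter time, with parameter $k$. Hence their polynomial-time and fixed-parameter thresholds differ, whereas for \kmed the two coincide~\cite{OAI,CGKLL}.

The reduction repeats Example~\ref{ex:nested} on $L$ scales. A unit of deficit travels from the root of a tree down to a leaf, and on each level it costs $1$ or $2$. Paying $1$ requires hubs, and sharing the hubs splits the deficit among many children. For a satisfiable formula, a planted dense structure keeps the pieces large enough to pay about $1$ on every level. For a formula far from satisfiable, the first cheap level breaks the deficit into pieces whose size is bounded by a constant, proportional to a sparsity parameter $\mu$. After that, only $O(\log\log\mu)$ further levels can be cheap. We obtain the gap $2$ by making $L$ much larger than $\log\log\mu$.

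The difficulty is to find a source problem for which this is possible. If each node has $N$ children, then the instance has $N^L$ clients, and a polynomial-time algorithm can inspect all $L$-tuples of children. It would find any small group of clusters with many common hubs, so the known hardness of finding bicliques does not apply directly. We need incidence structures in which two clusters share at most one hub, that is, \emph{linear hypergraphs}. In Appendix~\ref{sec:hyper} we construct them from a graph whose planted clique is a vector space, and we use affine lines as hubs. That proof adapts the biclique counting of Manurangsi~\cite{Man} and the subsampling of Chalermsook et al.~\cite{Chal}, with a random linear map in place of a random subset. Linear encodings of cliques were used earlier by Lin~\cite{Lin} and by Karthik and Khot~\cite{KK}.

Finally, Appendix~\ref{sec:geom} concerns arbitrary costs. Byrka et al.~\cite{BSS} ruled out a constant ratio for $p$-geometric weights with $p<1/e$ and asked about larger $p$. We rule it out for all $p\in(0,1)$.

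\section{\mowa and \ft:\\ Hardness of $(2-\eps)$-approximation}\label{sec:main}

We use the randomized Gap Exponential Time Hypothesis~\cite{Dinur,MR}. It is usually stated for formulas with linearly many clauses. The linear-size reduction of~\cite{PY} gives the following bounded-occurrence form.

\begin{hypothesis}
There are constants $\gamma,\xi\in(0,1)$ and $B$ with the following property. Consider 3-CNF formulas with $\nu$ variables, each occurring in at most $B$ clauses. Call a formula \emph{far} if every assignment violates at least $\gamma\nu$ clauses. No randomized algorithm running in time $O(2^{\xi\nu})$ distinguishes satisfiable formulas from far ones with success probability at least $2/3$.
\end{hypothesis}

\begin{theorem}\label{thm:main}
Assume Gap-ETH and let $\eps>0$. Neither \mowa nor \ft has a randomized polynomial-time $(2-\eps)$-approximation algorithm. This holds even if all numbers are integers written in unary, and even if the algorithm may open $k+k^{o(1)}$ facilities while being compared with the optimum for $k$.
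\end{theorem}

\begin{corollary}
Under Gap-ETH, the polynomial-time approximation thresholds of both problems are strictly larger than that of metric \kmed.
\end{corollary}

The corollary follows from any of the algorithms in~\cite{Buhai,BGHS,OAI}. The rest of this section proves Theorem~\ref{thm:main}, which does not depend on them.

Fix $\eta$ such that $1/\eta\ge4$ is an integer, and fix an integer $L\ge2$. Let $Q=2^b$ be the least power of two with $Q\ge2L/\eta$. All of these are constants, and $\nu$ is assumed to be sufficiently large in terms of them.

A hypergraph is \emph{linear} if every two distinct vertices lie in at most one common edge. We allow repeated empty edges. The \emph{excess} of a vertex set $Y$ in a hypergraph $H$ is
\[
 \ex_H(Y)=\sum_{E\in H}(|E\cap Y|-1)_+,\qquad\text{where }(x)_+=\max(x,0).
\]
Any $h$ edges have at most $h+\ex_H(Y)$ incidences with $Y$. If $H$ is linear, then
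\begin{equation}\label{eq:linear}
 \ex_H(Y)\le\sum_{E\in H}\binom{|E\cap Y|}{2}\le\binom{|Y|}{2}.
\end{equation}

\begin{theorem}\label{thm:hyper}
There is a constant $\mu\ge2$ with $\log\mu=O(bL^4)$, and a randomized algorithm with the following properties. Given a formula as in Gap-ETH, it outputs in time $N^{O(1)}$
\begin{itemize}
\item linear hypergraphs $H_1,\dots,H_L$ on the vertex set $[N]$, where $N\le2^{2b\nu/L^3}$, and
\item multiples $\sigma_1,\dots,\sigma_L$ of $Q$ with $2^{\Omega(\nu)}\le\sigma_i\le N/2$.
\end{itemize}
Define $D_0=1$, $h_i=2\sigma_iD_{i-1}/Q$ and $D_i=\sigma_iD_{i-1}-h_i$. With probability $1-o(1)$:
\begin{description}
\item[(Dense)] If the formula is satisfiable, then each $H_i$ has a set $X_i$ of $\sigma_i$ vertices and a family $\mathcal E_i$ of $h_i$ edges such that every vertex of $X_i$ lies in at least $D_{i-1}$ edges of $\mathcal E_i$.
\item[(Sparse)] If the formula is far, then $\ex_{H_i}(Y)\le\mu|Y|$ for all $i\ge2$ and all $Y$ with $|Y|\le2D_i$.
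\end{description}
The constants in $O(\cdot)$ depend only on $\gamma$ and $B$. The one in $\Omega(\cdot)$ may also depend on $\eta$ and $L$.
\end{theorem}

The proof is in Appendix~\ref{sec:hyper}. We turn the output of this algorithm into an instance as follows.

\begin{framed}
\noindent\textbf{Reduction.}
Let $M=2LN^L$ and $a_i=M^{3i}$ for $i\ge0$. Take the complete $N$-ary tree of height $L$. Leaves have height $0$, and the children of a node $v$ are denoted by $vu$, $u\in[N]$.

\smallskip\noindent\emph{Points.}
Each leaf owns one point, which holds a client and a facility. Each node $v$ of height $i\ge1$ owns one point $(v,E)$ for every edge $E\in H_i$. This point holds a facility, called a \emph{hub}. Let $P(v)$ be the set of points owned by $v$ and its descendants.

\smallskip\noindent\emph{Distances.}
For two distinct points, let $v$ be the lowest node such that $P(v)$ contains both, and let $i$ be its height. Their distance is $a_i$ if one of them is a hub $(v,E)$ and the other lies in $P(vu)$ for some $u\in E$. Otherwise their distance is $2a_i$.

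\smallskip\noindent\emph{Budget and weights.}
Let $k=N^L-D_L$. For $i\in[L]$ let $r_i=N^{i-1}$ and $r_i'=r_i-D_{i-1}$. The objective is
\begin{equation}\label{eq:objective}
 w(S)=\sum_{i=1}^L\frac1{r_ia_i}\sum_{j\in\mathcal D}\Big(\cost_{r_i}(j,S)+M\cdot\cost_{r_i'}(j,S)\Big).
\end{equation}
\end{framed}

For $i\ge1$ we have $D_i\le\sigma_1\cdots\sigma_i\le(N/2)^i$, and hence $0\le r_i'\le r_i\le k$. So \eqref{eq:objective} is the objective of \owa for a non-increasing weight vector.

The distances form a metric. To see this, take three distinct points, let $v$ be the lowest node such that $P(v)$ contains all three, and let $i$ be its height. If no two of them lie in a common set $P(vu)$, then all three distances belong to $[a_i,2a_i]$. Otherwise exactly two do. Their distance is at most $2a_{i-1}\le a_i$, and the third point has the same distance, at least $a_i$, from both.

\subsection{Analysis of the Reduction}

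For a set $S$ of open facilities, the \emph{deficit} of a node $v$ of height $i$ is $\df(v)=N^i-|S\cap P(v)|$. It may be negative. If $h(v)$ is the number of open hubs owned by $v$, then
\begin{equation}\label{eq:flow}
 \sum_{u\in[N]}\df(vu)=\df(v)+h(v).
\end{equation}

\begin{lemma}\label{lem:yes}
If the conclusion of \textup{(Dense)} holds, then some set $S$ of $k$ facilities has $w(S)\le LD_L/(1-\eta)+1$.
\end{lemma}
\begin{proof}
Mark the root. For each marked node $v$ of height $i\ge1$, mark the children $vu$ with $u\in X_i$ and open the hubs $(v,E)$ with $E\in\mathcal E_i$. Also open the facilities at all unmarked leaves. Unmarked nodes have deficit $0$. By \eqref{eq:flow} and induction, marked nodes of height $i$ have deficit $\sigma_iD_{i-1}-h_i=D_i$. In particular $|S|=k$.

Consider the $i$-th term of \eqref{eq:objective}, a node $v$ of height $i-1$, and the $r_i$ clients in $P(v)$. If $v$ is unmarked, they find $r_i$ open facilities in $P(v)$. If $v$ is marked, they find $r_i'$ open facilities in $P(v)$, and they take the remaining $D_{i-1}$ from hubs at distance $a_i$.

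Connections inside $P(v)$ have length at most $2a_{i-1}$. Over all clients and all terms they contribute at most $LN^L\cdot2(1+M)/M^3\le1$. Connections to the hubs outside $P(v)$ contribute $D_{i-1}$ for each marked $v$. In the $i$-th term these sum to
\[
 \sigma_i\cdots\sigma_L\,D_{i-1}=D_L(1-2/Q)^{-(L-i+1)}\le D_L/(1-\eta).\qedhere
\]
\end{proof}

For the lower bound, fix any $S$ with $|S|\ge k$ and $w(S)<M$. We first observe that
\begin{equation}\label{eq:cap}
 \df(v)\le D_i\qquad\text{for every node $v$ of height $i$.}
\end{equation}
For the root this is the condition $|S|\ge k$. If it failed for another node $v$, then $P(v)$ would contain fewer than $r'_{i+1}$ open facilities. Each of its $r_{i+1}$ clients would have $\cost_{r'_{i+1}}(j,S)\ge a_{i+1}$, which gives $w(S)\ge M$.

Let $\deg(vu)$ be the number of open hubs $(v,E)$ with $u\in E$. Define the \emph{charge} of the node $vu$ by
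\[
 \ch(vu)=2x-\min\big(x,\deg(vu)\big),\qquad\text{where } x=(\df(vu))_+ .
\]
Let $\Psi(v)$ be the sum of the charges of the proper descendants of $v$.

Suppose that $v$ has height $i$. For a client in $P(vu)$, at least $x$ of its $r_i$ nearest open facilities lie outside $P(vu)$. All of these are at distance at least $a_i$, and at most $\deg(vu)$ of them are closer than $2a_i$. So the $r_i$ clients in $P(vu)$ contribute at least $\ch(vu)$ to the $i$-th term of \eqref{eq:objective}, and
\begin{equation}\label{eq:psi}
 w(S)\ge\Psi(\mathrm{root}).
\end{equation}
Also $\ch(vu)\ge(\df(vu))_+$. By \eqref{eq:flow} and induction on the height $i$ of $v$, this gives
\begin{equation}\label{eq:trivial}
 \Psi(v)\ge i\sum_{u\in[N]}(\df(vu))_+\ge i\cdot(\df(v))_+ .
\end{equation}

We will improve the factor $i$ in \eqref{eq:trivial} to nearly $2i$. To this end we divide the positive integers into a few classes. Let $j_0=(2/\eta)^3$. Put $\theta_j=j$ for $0\le j\le j_0$ and $\theta_j=\theta_{j-1}^{3/2}$ for $j>j_0$. Let $J$ be the least index greater than $j_0$ with $\theta_{J-1}\ge2\mu/\eta$, and redefine $\theta_J=\infty$. The \emph{class} $\cl(x)$ of a positive integer $x$ is the index $j\in[J]$ with $\theta_{j-1}<x\le\theta_j$. By the bound on $\mu$,
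\begin{equation}\label{eq:J}
 J\le j_0+2+\log_{3/2}\log_2(2\mu/\eta)=O(\eta^{-3}+\log L).
\end{equation}
The next lemma says, roughly, that a unit of deficit saves on a level only by dropping to a lower class.

\begin{lemma}\label{lem:no}
Assume the conclusion of \textup{(Sparse)}. For every node $v$ of height $i\ge1$ and every integer $x$ with $1\le x\le\df(v)$,
\[
 \Psi(v)\ge\big((2-\eta)i-\cl(x)\big)\,x .
\]
\end{lemma}
\begin{proof}
We use induction on $i$. For $i=1$ the claim follows from \eqref{eq:trivial} and $\cl(x)\ge1$. Let $i\ge2$, and put
\[
 j=\cl(x),\qquad \beta=(2-\eta)(i-1)-j,\qquad h=h(v),\qquad x_u=(\df(vu))_+ .
\]
By \eqref{eq:flow} we have $\sum_ux_u\ge x+h$. We must show that $\Psi(v)\ge(\beta+2-\eta)x$.

\smallskip\noindent\textbf{Case 1: $\sum_ux_u\ge2x$ or $\beta+2<1$.}
Inequality \eqref{eq:trivial} gives $\Psi(v)\ge2ix$ in the first situation and $\Psi(v)\ge x$ in the second. Each suffices.

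\smallskip\noindent\textbf{Case 2: $x_{u^*}\ge x$ for some $u^*$.}
Since $\deg(vu^*)\le h$, the charges of the children of $v$ sum to at least
\[
 2x_{u^*}-h+\sum_{u\ne u^*}x_u=x_{u^*}+\sum_ux_u-h\ge2x .
\]
The induction hypothesis, applied to $vu^*$ and $x$, gives $\Psi(vu^*)\ge\beta x$. Hence $\Psi(v)\ge(\beta+2)x$.

\smallskip\noindent\textbf{Case 3: neither of the above holds.}
Every positive $x_u$ is smaller than $x$, so its class is at most $j$. Let $Y=\{u:x_u>\theta_{j-1}\}$ be the set of those $u$ for which the class is exactly $j$. We claim that
\begin{equation}\label{eq:excess}
 \ex_{H_i}(Y)\le\eta x .
\end{equation}
If $j\le j_0$, then $x$ is the only integer in its class and $Y$ is empty. Otherwise $|Y|\le2x/\theta_{j-1}$, because $\sum_ux_u<2x$. If $j_0<j<J$, then $\theta_{j-1}\ge x^{2/3}$ and $x>(2/\eta)^3$. So \eqref{eq:linear} gives $\ex_{H_i}(Y)\le2x^{2/3}\le\eta x$. If $j=J$, then $|Y|\le2x\le2D_i$ by \eqref{eq:cap}. So (Sparse) gives $\ex_{H_i}(Y)\le2\mu x/\theta_{J-1}\le\eta x$. This proves \eqref{eq:excess}.

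For $u\in Y$, the induction hypothesis gives
\[
 \Psi(vu)+\ch(vu)\ge\beta x_u+2x_u-\deg(vu).
\]
For $u\notin Y$, either $x_u=0$ or $\cl(x_u)\le j-1$, and therefore
\[
 \Psi(vu)+\ch(vu)\ge(\beta+1)x_u+x_u .
\]
We sum over $u$, using $\sum_{u\in Y}\deg(vu)\le h+\ex_{H_i}(Y)$ and $\beta+2\ge1$:
\[
 \Psi(v)\ge(\beta+2)(x+h)-h-\eta x\ge(\beta+2-\eta)x.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that a $(2-\eps)$-approximation algorithm runs in time $O(|I|^c)$ on instances $I$, where $c\ge1$. By repeating it, we may assume that it succeeds with probability at least $0.9$. A guarantee in expectation is converted to this form by Markov's inequality, with $\eps/2$ in place of $\eps$. Fix $\eta<\eps/8$. By \eqref{eq:J}, all sufficiently large $L$ satisfy $J\le\eta L$. We take such an $L$, apply the reduction, and assume that the event of Theorem~\ref{thm:hyper} occurs.

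If the formula is satisfiable, then Lemma~\ref{lem:yes} and $\eta L\ge1$ give
\begin{equation}\label{eq:yes}
 \OPT\le\frac{1+\eta}{1-\eta}\,LD_L .
\end{equation}
If the formula is far, then every $S$ with $k\le|S|\le k+\eta D_L$ satisfies
\begin{equation}\label{eq:no}
 w(S)\ge\big((2-\eta)L-J\big)(1-\eta)D_L\ge2(1-\eta)^2LD_L .
\end{equation}
This is immediate if $w(S)\ge M\ge2LD_L$. Otherwise it follows from \eqref{eq:psi} and Lemma~\ref{lem:no}, with $x=\df(\mathrm{root})\ge(1-\eta)D_L$. The ratio of \eqref{eq:no} to \eqref{eq:yes} is at least $2(1-\eta)^4>2-\eps$. Moreover $\eta D_L\ge2^{\Omega(\nu)}\ge k^{\Omega(1)}$, which covers the additional facilities. So the cost of the returned solution distinguishes satisfiable formulas from far ones.

It remains to bound the running time. There are $N^{O(L)}$ points. After multiplying \eqref{eq:objective} by $r_La_L$, all its coefficients and all distances are integers bounded by $N^{O(L^2)}$. To obtain an instance of \ft with the same objective, replace each term $z\cdot\cost_r(j,S)$ with $r\ge1$ by $z$ clients of requirement $r$ at the location of $j$. For either problem the unary encoding has length $N^{O(L^2)}$. The total time is therefore
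\[
 N^{O(cL^2)}\le2^{O(cb\nu/L)} .
\]
Since $b=O(\log(L/\eta))$, this is at most $2^{\xi\nu}$ when $L$ is a large enough constant, contradicting Gap-ETH.
\end{proof}

\section{An Optimal Approximation in Fixed-Parameter Time}\label{sec:fpt}

The instances of Section~\ref{sec:main} have a large budget $k$. This is necessary: when $k$ is a parameter, fault tolerance does not affect the approximation threshold.

\begin{theorem}\label{thm:fpt}
For every $\eps>0$, both \mowa and \ft have a randomized algorithm that runs in time $(k/\eps)^{O(k)}|I|^{O(1)}$ and returns a $(1+2/e+\eps)$-approximation with probability at least $2/3$.
\end{theorem}

The algorithm extends the one that Cohen-Addad et al.~\cite{CGKLL} gave for \kmed. They guess a ball around each optimal facility and choose one facility per ball by submodular maximization. In our setting a client uses several balls, so the chosen facilities must be distinct, and each ball must count only once in the submodular function. The proof is in Appendix~\ref{sec:fptproof}.

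The same authors proved that, under Gap-ETH, metric \kmed has no $(1+2/e-\eps)$-approximation in time $f(k)|I|^{O(1)}$ for any function $f$ and any $\eps>0$. This gives the following.

\begin{corollary}
Under Gap-ETH, the approximation threshold of \mowa and of \ft is exactly $1+2/e$ for algorithms that are fixed-parameter in $k$, and at least $2$ for polynomial-time algorithms.
\end{corollary}

\section{Concluding Remarks and Open Questions}

We have shown that, under Gap-ETH, the threshold $1+2/e$ does not extend from \kmed to its fault-tolerant and OWA variants. With large requirements, a missing facility is paid for on many scales at once, and the factor $2$ of Example~\ref{ex:star} becomes a computational barrier.

We have not determined the polynomial-time threshold itself. We conjecture that it is $2$. One route to a matching algorithm would be a dependent rounding that preserves the number of facilities and at most doubles, in expectation, the fractional value of $\cost_r(j,\cdot)$ for all $j$ and $r$.

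Our weight vectors are part of the input and have polynomially many nonzero entries. It remains open whether a constant requirement, or geometric weights with a fixed $p$, already makes the metric problem harder than \kmed. We also do not know whether Gap-ETH can be replaced by $\mathsf P\ne\mathsf{NP}$. Our proof passes through a polynomial gap for a densest subgraph problem, and we are not aware of an NP-hardness proof for such a gap.

\appendix

\section{Linear Hypergraphs and Gap-ETH}\label{sec:hyper}

Here we prove Theorem~\ref{thm:hyper}. We first define a large graph in which a satisfying assignment yields a clique that is a vector space, while a far formula yields only small bicliques. We then shrink the graph by a random linear map, and finally sample lines.

Recall that $Q=2^b\ge16$. We use the constants
\begin{equation}\label{eq:constants}
 \kappa=L^3,\quad
 \lambda=\frac{\gamma\,4^{-\kappa b}}{12\kappa B},\quad
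 t=\Big\lceil\frac{2^{\kappa+2}}{\lambda}\Big\rceil,\quad
 \alpha=\frac{\lambda}{(8t)^L},\quad
 s=\Big\lceil\frac{12bt}{\alpha}\Big\rceil,\quad
 \mu=Qs .
\end{equation}
Both $\log(1/\lambda)$ and $\log t$ are $O(\kappa b)$, so $\log\mu=O(L\kappa b)=O(bL^4)$, as required. By adding fewer than $\kappa$ unused variables and halving $\gamma$, we may assume that $\kappa$ divides $\nu$. Split the variables into $\ell=\nu/\kappa$ \emph{blocks} of size $\kappa$. For an assignment $\tau$, let $\tau_c\in\F_2^\kappa$ be its restriction to block $c$.

\subsection{A Graph Whose Planted Clique Is a Subspace}

Let $\Sigma=\F_2^\kappa\times\F_2$. In block $c$, we read $(\varphi,y)\in\Sigma$ as the equation $\langle\varphi,\tau_c\rangle=y$. Its \emph{negation} is $(\varphi,y+1)$. Let $Z=(\Sigma^\ell)^b$. An element of $Z$ is thus a system of equations with $b$ slots in each block and one equation in each slot. Let $Z_\tau$ be the set of systems satisfied by $\tau$. Then $|Z_\tau|=2^{\kappa\ell b}=2^{b\nu}=Q^{-\ell}|Z|$.

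A basis of $\F_Q$ over $\F_2$ identifies $Z$ with $\Sigma^\ell\otimes_{\F_2}\F_Q$, which is a vector space over $\F_Q$. We have $Z_\tau=V^b$ for an $\F_2$-subspace $V$ of $\Sigma^\ell$, and this set is identified with $V\otimes_{\F_2}\F_Q$. Hence $Z_\tau$ is an $\F_Q$-subspace of codimension $\ell$.

For $z,z'\in Z$, not necessarily distinct, write $z\sim z'$ if the union of the two systems has a solution and, for each single clause, has a solution satisfying that clause. This can be tested by Gaussian elimination. The relation is symmetric, and $z\sim z'$ implies $z\sim z$. If $\tau$ satisfies the formula, then $z\sim z'$ for all $z,z'\in Z_\tau$. A \emph{biclique} is a pair of nonempty sets $R,R'\subseteq Z$ with $z\sim z'$ for all $z\in R$ and $z'\in R'$.

\begin{lemma}\label{lem:containers}
If the formula is far, then there is a family $\mathcal C$ of at most $2^{2^{\kappa+1}\nu}$ subsets of $Z$, each of size at most $2^{-2\lambda\nu}Q^{-\ell}|Z|$, such that one side of every biclique is contained in a member of $\mathcal C$.
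\end{lemma}
\begin{proof}
For a sequence $A=(A_1,\dots,A_\ell)$ of subsets of $\Sigma$, let $C(A)$ be the set of all $z$ with $z\sim z$ whose equations in block $c$ belong to $A_c$, for every $c$. Let $\mathcal C$ consist of those sets $C(A)$ that obey the size bound. There are at most $2^{2^{\kappa+1}\ell}$ of them.

Take a biclique $(R,R')$. Let $A_c$ and $A'_c$ be the sets of equations that occur in block $c$ of members of $R$ and $R'$, respectively. Then $R\subseteq C(A)$ and $R'\subseteq C(A')$. It suffices to prove that
\begin{equation}\label{eq:product}
 |C(A)|\cdot|C(A')|\le4^{b\nu}\,2^{-4\lambda\nu}.
\end{equation}

No equation in $A'_c$ is the negation of one in $A_c$. Hence $|A_c|+|A'_c|\le2^{\kappa+1}$. Let $W_c$ be the set of $b$-tuples over $A_c$ that do not contain both an equation and its negation, and define $W'_c$ in the same way. Then $C(A)\subseteq\prod_cW_c$ and $C(A')\subseteq\prod_cW'_c$, and
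\[
 |W_c||W'_c|\le(|A_c||A'_c|)^b\le4^{\kappa b}.
\]
Call block $c$ \emph{tight} if $|W_c||W'_c|=4^{\kappa b}$. For any other block, integrality gives $|W_c||W'_c|\le4^{\kappa b}(1-4^{-\kappa b})$.

In a tight block $|A_c|=2^\kappa$ and $W_c=A_c^b$. Since $b\ge2$, the set $A_c$ contains no equation together with its negation. So it contains exactly one equation $(\varphi,y)$ for each $\varphi$. The equations in which $\varphi$ is a unit vector give values to the variables of the block. Let $\tau$ be an assignment that takes these values on the tight blocks and is arbitrary elsewhere.

The assignment $\tau$ violates at least $\gamma\nu$ clauses. A clause meets at most three blocks, and a block meets at most $\kappa B$ clauses. We can therefore greedily select at least $\gamma\nu/(3\kappa B)$ violated clauses, no two of which meet the same block.

We count the pairs $(z,z')\in C(A)\times C(A')$ separately on the blocks of each selected clause, and compare with the bound of $4^{\kappa b}$ per block. If the clause meets a block that is not tight, we gain a factor $1-4^{-\kappa b}$. Suppose that all its blocks are tight. Then the at most three unit equations that falsify the clause belong to the respective sets $A_c$. Reserve a separate slot for each of them, which is possible as $b\ge3$. A fraction at least $2^{-3\kappa}\ge4^{-\kappa b}$ of the choices from the sets $W_c=A_c^b$ has these equations in the reserved slots. None of these choices occurs in a system with $z\sim z$. So we again gain a factor $1-4^{-\kappa b}$. Altogether,
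\[
 |C(A)|\cdot|C(A')|\le4^{\kappa b\ell}\big(1-4^{-\kappa b}\big)^{\gamma\nu/(3\kappa B)}\le4^{b\nu}\,2^{-4\lambda\nu},
\]
which is \eqref{eq:product}.
\end{proof}

\subsection{A Random Linear Map Makes the Graph Sparse}

Let $g$ be a positive integer with $Q^g\le2^{\lambda\nu}$. Let $U=\F_Q^{\ell+g}$, and let $T\colon U\to Z$ be a uniformly random $\F_Q$-linear map. Define a simple graph $G_g$ on $U$ by joining distinct $u,u'$ whenever $Tu\sim Tu'$.

\begin{lemma}\label{lem:graph}
If the formula is satisfiable, then $U$ has a subspace of dimension $g$ that is a clique of $G_g$. If the formula is far, then with probability at least $1-2^{-\nu}$, for every $p$, every set of $p$ vertices spans at most $Q^tp^{2-1/t}$ edges of $G_g$.
\end{lemma}
\begin{proof}
If $\tau$ satisfies the formula, then $T^{-1}(Z_\tau)$ is a clique and a subspace of codimension at most $\ell$. This proves the first claim.

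Let the formula be far. The images under $T$ of linearly independent vectors are independent and uniform in $Z$. Hence the probability that some $t$ linearly independent vectors are mapped into a single member of $\mathcal C$ is at most
\[
 2^{2^{\kappa+1}\nu}\big(Q^{\ell+g}\cdot2^{-2\lambda\nu}Q^{-\ell}\big)^t\le2^{(2^{\kappa+1}-\lambda t)\nu}\le2^{-\nu}.
\]
Assume that this does not happen. Take $t$ linearly independent vectors that have a common neighbor. Their images and the images of all their common neighbors form a biclique. The first side is not contained in a member of $\mathcal C$, so by Lemma~\ref{lem:containers} the second side is. Thus the common neighbors span a space of dimension less than $t$, and there are fewer than $Q^t$ of them.

We finish with the double counting of K\H{o}v\'ari, S\'os and Tur\'an~\cite{KST}. Let $Y$ be a set of $p\ge1$ vertices, and let $d_y$ be the degree of $y$ in the subgraph induced by $Y$. The neighbors of $y$ in $Y$ contain at least $(d_y-Q^t)_+^t$ ordered linearly independent $t$-tuples. Therefore
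\[
 \sum_{y\in Y}(d_y-Q^t)_+^t\le Q^tp^t .
\]
By convexity the average degree is at most $Q^t+Qp^{1-1/t}\le2Q^tp^{1-1/t}$.
\end{proof}

\subsection{Sampling Lines}

\begin{proof}[Proof of Theorem~\ref{thm:hyper}]
Let
\[
 g_1=\Big\lfloor\frac{\lambda\nu}{b(8t)^{L-1}}\Big\rfloor,\qquad g_i=(8t)^{i-1}g_1,\qquad\sigma_i=Q^{g_i},\qquad N=Q^{\ell+g_L}.
\]
For large $\nu$ we have $2^{\alpha\nu}\le\sigma_i\le2^{\lambda\nu}$. Also $\sigma_i\le N/2$ and $N\le2^{b\nu/\kappa+\lambda\nu}\le2^{2b\nu/L^3}$. For $i\ge2$,
\begin{equation}\label{eq:q}
 \sigma_1/2\le D_{i-1}\le\sigma_1\cdots\sigma_{i-1}\le\sigma_{i-1}^2=\sigma_i^{1/(4t)}.
\end{equation}

Every $H_i$ contains $h_i$ empty edges, so for (Dense) it is enough to find \emph{at most} $h_i$ suitable edges. The only nonempty edge of $H_1$ is $[N]$. This gives (Dense) for $i=1$, as $D_0=1\le h_1$.

Now fix $i\ge2$, and write $\sigma=\sigma_i$ and $q=D_{i-1}$. Construct the graph $G_{g_i}$, and identify its vertex set $U$ with a subset of $[N]$. Call an affine line of $U$ \emph{good} if its $Q$ points form a clique. Put each good line into $H_i$ independently with probability
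\[
 \pi=\frac{3q}{2}\cdot\frac{Q-1}{\sigma-1}\le\frac{3qQ}{\sigma},
\]
which is less than $1$ by \eqref{eq:q}. Two points lie on exactly one line, so $H_i$ is linear. The construction takes time $N^{O(1)}$.

\smallskip\noindent\textbf{Satisfiable formulas.}
Let $X_i$ be the subspace given by Lemma~\ref{lem:graph}, and let $\mathcal E_i$ be the set of sampled lines contained in it. Each point of $X_i$ lies on $(\sigma-1)/(Q-1)$ lines of $X_i$, and all of them are good. Its degree in $\mathcal E_i$ is therefore binomial with mean $3q/2$. By the Chernoff bound, all these degrees lie in $[q,2q]$ except with probability $2\sigma e^{-q/18}$. This is $o(1)$, since $q\ge2^{\alpha\nu-1}$ and $\sigma\le2^\nu$. When the degrees lie in this range, $|\mathcal E_i|\le2q\sigma/Q=h_i$, and (Dense) holds.

\smallskip\noindent\textbf{Far formulas.}
Condition on a graph that satisfies the bound of Lemma~\ref{lem:graph}. Let $Y\subseteq U$ have size $p$, where $1\le p\le2D_i\le2q\sigma$. Every good line with at least two points in $Y$ contains an edge of the graph spanned by $Y$, and different lines contain different edges. So there are at most $K=Q^tp^{2-1/t}$ such lines. By \eqref{eq:q}, for large $\nu$,
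\[
 \frac{eK\pi}{p}\le eQ^t\cdot2q\sigma^{1-1/t}\cdot\frac{3qQ}{\sigma}\le6eQ^{t+1}\sigma^{-1/(2t)}\le\sigma^{-1/(3t)}.
\]
The probability that at least $sp$ of these lines are sampled is at most
\[
 \Big(\frac{eK\pi}{sp}\Big)^{sp}\le\sigma^{-sp/(3t)}\le2^{-4b\nu p}\le N^{-2p},
\]
where we used $\sigma\ge2^{\alpha\nu}$ and the choice of $s$ in \eqref{eq:constants}. There are at most $N^p$ sets of size $p$, and $\sum_{p\ge1}N^{-p}=o(1)$. So with probability $1-o(1)$, every such $Y$ meets fewer than $s|Y|$ edges of $H_i$ in two or more points. Each of these edges adds less than $Q$ to the excess, and thus $\ex_{H_i}(Y)\le\mu|Y|$. Vertices outside $U$ lie in no edge, so (Sparse) holds for $H_i$.

A union bound over $i$ completes the proof.
\end{proof}

\section{Omitted Proof from Section~\ref{sec:fpt}}\label{sec:fptproof}

\begin{proof}[Proof of Theorem~\ref{thm:fpt}]
Both objectives have the form $w(S)=\sum_rc_r\sum_{j\in\mathcal D_r}\cost_r(j,S)$, where $r$ ranges over a subset of $[k]$, $c_r>0$, and $\mathcal D_r\subseteq\mathcal D$. Call a pair $(j,r)$ with $j\in\mathcal D_r$ a \emph{demand}. We assume $\eps\le1/6$ and prove the ratio $1+2/e+O(\eps)$.

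Compute a $93$-approximate solution $S_0$ in polynomial time~\cite{HHLLS,BSS}, and let $A=w(S_0)$. If $A=0$, return $S_0$. Otherwise put $\delta_r=A/(c_rk^2n)$. Every demand satisfies $r\cdot d(j,S_0)\le\cost_r(j,S_0)\le k^2n\delta_r$, where $d(j,S_0)$ is the distance to a nearest member of $S_0$.

\smallskip\noindent\textbf{Sampling the demands.}
We use the ring sampling of Chen~\cite{Chen}. Group the demands by $r$, by the nearest facility of $S_0$, and by the least integer $i\ge0$ with $d(j,S_0)\le2^i\delta_r$. There are $O(k^2\log(2kn))$ groups. For fixed $S$, the values $c_r\cost_r(j,S)$ within a group lie in an interval of length $2rc_r2^i\delta_r$. Summed over all demands, these lengths are at most
\[
 \sum_{(j,r)}2rc_r\big(2d(j,S_0)+\delta_r\big)\le4A+2A .
\]
Let $z=\Theta(\eps^{-2}k\log(2nm))$. Keep every group with at most $z$ demands. Replace each larger group $\Gamma$ by $z$ independent uniform samples of weight $|\Gamma|/z$. Let $\widetilde w$ be the resulting objective. By Hoeffding's inequality and a union bound over the groups and the at most $m^k$ solutions, with probability at least $0.9$,
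\begin{equation}\label{eq:coreset}
 |\widetilde w(S)-w(S)|\le6\eps A\qquad\text{for all $S$ with }|S|=k .
\end{equation}
We assume \eqref{eq:coreset} and consider only the remaining demands. Each has weight at least $1$.

\smallskip\noindent\textbf{Guessing.}
Let $O$ be an optimal solution. Color the facilities independently and uniformly with $k$ colors~\cite{AYZ}. With probability at least $e^{-k}$ the members of $O$ receive distinct colors. Among $O(e^k)$ trials, one has this property with probability at least $0.9$. In that trial let $o_a$ be the member of $O$ with color $a$. Let $j_a$ be the client of a remaining demand that is nearest to $o_a$.

The \emph{candidate radii} are the diameter of the instance and the numbers $\eps\delta_r(1+\eps)^i$, for all $r$ and all $0\le i\le\lceil\log_{1+\eps}(2k^2n/\eps)\rceil$. Let $\rho_a$ be the least candidate radius that is at least $d(j_a,o_a)$. We enumerate all possibilities for $(j_a,\rho_a)_{a\in[k]}$. Their number is $(k\log(2nm)/\eps)^{O(k)}\le(k/\eps)^{O(k)}|I|^{O(1)}$. The algorithm returns the cheapest solution found, so it suffices to analyze the correct guess.

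Let $B_a$ be the set of facilities of color $a$ within distance $\rho_a$ of $j_a$. These sets are disjoint, and $o_a\in B_a$. Every member of $B_a$ is within distance $\bar d(j,a):=d(j,j_a)+\rho_a$ of a client $j$. Suppose that the demand $(j,r)$ uses $o_a$ in $O$. Since $\widetilde w(O)\le2A$, we have $d(j_a,o_a)\le d(j,o_a)\le2k^2n\delta_r$. Hence $\rho_a\le(1+\eps)d(j,o_a)+\eps\delta_r$, and
\begin{equation}\label{eq:backup}
 \bar d(j,a)\le(3+\eps)\,d(j,o_a)+\eps\delta_r .
\end{equation}

\smallskip\noindent\textbf{Choosing the facilities.}
For $S\subseteq\bigcup_aB_a$, let $v_{j,a}(S)$ be the minimum of $\bar d(j,a)$ and the distances from $j$ to the members of $S\cap B_a$. Define $f(S)$ like $\widetilde w(S)$, but with $\cost_r(j,S)$ replaced by the sum of the $r$ smallest numbers among $v_{j,1}(S),\dots,v_{j,k}(S)$. This sum equals
\[
 \int_0^\infty\big(r-|\{a:v_{j,a}(S)\le\theta\}|\big)_+\,d\theta .
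\]
For each $\theta$, the cardinality in the integrand is a constant plus a coverage function of $S$. Its minimum with $r$ is monotone and submodular, and hence so is $f(\emptyset)-f(S)$. If $S$ contains exactly one facility from each $B_a$, then $|S|=k$ and $f(S)=\widetilde w(S)$. By \eqref{eq:backup}, $f(\emptyset)\le(3+\eps)\widetilde w(O)+\eps A$.

A nonnegative monotone submodular function can be maximized over a matroid within the factor $1-1/e$ in expectation, in polynomial time~\cite{CCPV}. We apply this to the partition matroid with parts $B_a$, and extend the result to a base $S$. Then
\[
 \mathbb E[\widetilde w(S)]\le\Big(1-\frac1e\Big)\widetilde w(O)+\frac1ef(\emptyset)\le\Big(1+\frac2e+\eps\Big)\widetilde w(O)+\eps A .
\]
By Markov's inequality, the best of $O(1/\eps)$ runs is within a factor $1+\eps$ of this bound with probability at least $0.9$. The theorem now follows from \eqref{eq:coreset} and $A\le93\,\OPT$.
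\end{proof}

\section{Hardness of Approximation for Arbitrary Costs}\label{sec:geom}

We now drop the triangle inequality. We use the reduction from \textsc{Set Cover} of Byrka et al.~\cite{BSS}, and add one step: the returned solution is thinned at random before a cover is extracted.

\begin{theorem}\label{thm:geom}
Let $p\in(0,1)$ be rational and let $0\le c<\frac{\ln(1/p)}{1-p}-1$. Unless $\mathsf P=\mathsf{NP}$, \owa with $p$-geometric weights has no polynomial-time $n^c$-approximation algorithm, even for $0/1$ costs.
\end{theorem}
\begin{proof}
Take a \textsc{Set Cover} instance with $n$ elements, and guess its optimum $s$. Let $x=\lceil\ln(2n^{1+c})/\ln(1/p)\rceil$ and $k=xs$. Create a client for each element and $x$ facilities for each set. The cost is $0$ if the element belongs to the set and $1$ otherwise. A client $j$ with $n_j$ open facilities of cost $0$ pays $(p^{n_j}-p^k)/(1-p)$. Opening all copies of an optimal cover costs at most $np^x/(1-p)$. So an $n^c$-approximate solution satisfies
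\[
 \sum_jp^{n_j}\le n^{1+c}p^x+np^k\le1 .
\]
Discard each of its facilities independently with probability $p$, and then add one set for each uncovered element. Element $j$ is left uncovered with probability $p^{n_j}$. The expected size of the resulting cover is therefore at most
\[
 (1-p)xs+1\le\Big(\frac{(1-p)(1+c)}{\ln(1/p)}\ln n+O(1)\Big)s .
\]
The method of conditional expectations finds such a cover deterministically. The coefficient of $\ln n$ is a constant smaller than $1$. But approximating \textsc{Set Cover} within $(1-\delta)\ln n$ is NP-hard for every $\delta>0$~\cite{DS}.
\end{proof}

Since $\ln(1/p)>1-p$, a positive $c$ is available for every $p\in(0,1)$.

\begin{corollary}
Unless $\mathsf P=\mathsf{NP}$, there is no rational $p\in(0,1)$ for which \owa with $p$-geometric weights has a polynomial-time constant-factor approximation algorithm.
\end{corollary}

\end{document}
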